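\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\CF}{\widehat{CF}}
\newcommand{\CFb}{\widehat{CF}_{\mathrm{big}}}
\newcommand{\db}{\partial_{\mathrm{big}}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sV}{\mathsf{V}}

\title{Double points in cylindrical Heegaard Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lipshitz's cylindrical construction of Heegaard Floer homology counts embedded holomorphic curves. We show that, for $\widehat{HF}$ with coefficients in $\F=\Z/2$, embeddedness can be dropped. For every closed three--manifold, the complex that counts all curves, weighted by their double points, is isomorphic to $\CF\otimes\F[[t]]$. We prove the corresponding statement for the minus version of the grid complex over $\Z$. This settles the conjecture that double--point enhanced grid homology is $GH^-$ tensored with a polynomial ring.
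\end{abstract}

\maketitle

In \cite{L1}, R Lipshitz built Heegaard Floer homology out of embedded holomorphic curves in $\Sigma\times[0,1]\times\R$, where $\Sigma$ is a Heegaard surface for a closed three--manifold $Y$. His main theorems say that the resulting groups are invariants of $Y$ and agree with those of Ozsv\'ath and Szab\'o \cite{OS1}. At the end of that paper he allowed the curves to have double points. Weighting a curve with $k$ double points by $t^k$ gives a complex $\CFb$ with differential
\[
\db=\partial_0+t\partial_1+t^2\partial_2+\cdots,
\]
in which $\partial_0$ is the differential of $\CF$. He proved that this complex is an invariant too, and left open whether its higher differentials can always be removed.

We prove that over $\F=\Z/2$ they can. Thus his comparison theorem for $\widehat{HF}$ holds without the embeddedness condition:

\begin{Thm}\label{T1}
Let $\cH$ be an admissible pointed Heegaard diagram for any closed, connected, oriented three--manifold, and let $\mathfrak s$ be any $\mathrm{Spin}^c$--structure. There is an isomorphism of complexes over $\F[[t]]$
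\[
\CFb(\cH,\mathfrak s)\cong\CF(\cH,\mathfrak s)\otimes\F[[t]].
\]
It is the identity modulo $t$, and it preserves the relative grading when $\deg t=2$.
\end{Thm}

The question has been studied mostly for knots. Lipshitz \cite{L2} showed that on a grid diagram the enhanced differential counts rectangles that need not be empty. The minus version $GHL$ is described by Ozsv\'ath, Stipsicz and Szab\'o in \cite[Section 5.5]{OSS}, where $t$ is called $v$. Ratigan, Wang and Wang \cite{RWW} proved its invariance combinatorially, and Thakar \cite{T} extended it to integer coefficients. Thakar also records the conjecture that $GHL(K)\cong GH^-(K)[v]$ as bigraded $\F[U,v]$--modules, and proves it, as $\F[U]$--modules, for quasi--alternating knots and torus knots. We prove it in general, over $\Z$ and on the chain level:

\begin{Thm}\label{T2}
For every grid diagram $\G$ of size $n$, the double--point enhanced grid complex is isomorphic to $GC^-(\G;\Z)[t]$ as a bigraded complex over $\Z[U_1,\dots,U_n,t]$. In particular $GHL(K)\cong GH^-(K)[v]$ for every knot $K$, with coefficients in $\Z$ or $\F$.
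\end{Thm}

We do not prove Theorem~\ref{T1} over $\Z$; see Section~\ref{S:remarks}.

The two proofs are independent. For Theorem~\ref{T1} we cut a diagram into two handlebody pieces and the Auroux--Zarev piece \cite{A,Z2}, as in the work of Lipshitz, Ozsv\'ath and Thurston on morphism spaces \cite{LOT2}. We choose the cut so that no double point fits into the middle piece. The double points in each handlebody then amount to a rank one higher local system on a torus, which we call a twist. The difference of the two twists turns out to be a bordism invariant, and it vanishes on generators of the bordism group.

Theorem~\ref{T2} is proved by obstruction theory in the complex of positive domains. That method comes from Manolescu, Ozsv\'ath and Thurston \cite{MOT}, and the acyclicity we need is a result of Manolescu and Sarkar \cite{MS}.

Section~\ref{S:defs} recalls the enhanced complex, and Section~\ref{S:twists} contains the algebra of twists. In Section~\ref{S:cut} we cut the diagram, and in Section~\ref{S:handle} we assign a twist to a handlebody. Theorem~\ref{T1} is proved in Section~\ref{S:bordism} and Theorem~\ref{T2} in Section~\ref{S:grid}.

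\section{Definitions and notation}\label{S:defs}

Put $R=\F[t]$. The variable $t$ has degree $2$, and differentials have degree $-1$. Manifolds are connected and oriented. A pointed Heegaard diagram $(\Sigma,\alpha,\beta,z)$ is \emph{admissible} if each nonzero periodic domain has coefficients of both signs.

A class $A\in\pi_2(x,y)$ has index
\[
\ind(A)=e(A)+n_x(A)+n_y(A),
\]
where $e$ is the Euler measure \cite[Section 4]{L1}. The map $\partial_k$ counts curves with singularities equivalent to $k$ double points, in classes with $n_z(A)=0$ and $\ind(A)=2k+1$. If $\Sigma$ has genus $g$, these are the curves whose source $S$ satisfies
\begin{equation}\label{E:rigid}
g-\chi(S)+2e(A)=1.
\end{equation}
By admissibility, $\db$ is a polynomial in $t$.

We use two facts from \cite[Section 14.1]{L1}. First, $\db^2=0$, and the contribution of each homology class to $\db^2$ vanishes separately. Second, the homotopy type of $\CFb$ over $\F[[t]]$ depends only on $Y$.

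A diagram is \emph{nice} if every region other than that of $z$ is a bigon or a rectangle \cite{SW}. Nice diagrams are admissible \cite{LMW}. A \emph{polygon} from $x$ to $y$ is an immersed bigon or rectangle that avoids $z$ and has convex corners, alternately at the points of $x\setminus y$ and $y\setminus x$, with the usual orientation. It may cover other points of $x$. Its \emph{weight} is $w(\phi)=(\ind(\phi)-1)/2$.

\begin{Lem}[Lipshitz \cite{L2}]\label{L:nice}
In a nice diagram, $\db x=\sum_y\sum_\phi t^{w(\phi)}y$, where $\phi$ runs over the polygons from $x$ to $y$.
\end{Lem}

\begin{proof}
We recall the argument, using a split complex structure. A nontrivial component $S'$ with $m$ negative punctures and domain $A'$ contributes $m-\chi(S')+2e(A')$ to the left side of \eqref{E:rigid}. By niceness, $e(A')\ge0$.

If $m=1$ then $S'$ is a strip, and the Riemann--Hurwitz formula gives $e(A')\ge\frac12$, with equality exactly for an immersed bigon with convex corners. If $m\ge2$ then $m-\chi(S')\ge1$, and the contribution is $1$ exactly for an immersed rectangle with convex corners. So a curve satisfying \eqref{E:rigid} consists of one polygon and trivial strips. Each polygon has a unique holomorphic representative up to translation, and it is regular, as in \cite{SW}.
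\end{proof}

The numbers $d_N(Y)=\dim_\F H(\CFb/t^N)$, summed over all $\mathrm{Spin}^c$--structures, are invariants of $Y$.

\begin{Lem}\label{L:smith}
If $d_N(Y)=Nd_1(Y)$ for all $N$, then Theorem~\ref{T1} holds for $Y$.
\end{Lem}

\begin{proof}
By homogeneous changes of basis over $\F[[t]]$, each $\CFb(\cH,\mathfrak s)$ splits into summands of rank one with zero differential and summands $x\mapsto t^jy$. A summand of the second kind contributes $2\min(j,N)$ to $d_N$. So the hypothesis forces $j=0$ throughout, and the complex is isomorphic to $C\otimes\F[[t]]$ for a complex $C$ over $\F$. Reducing this isomorphism modulo $t$ identifies $C$ with $\CF(\cH,\mathfrak s)$.
\end{proof}

Call $Y$ \emph{standard} if it is $\#^r S^1\times S^2$ for some $r\ge0$. In the usual diagram for such a $Y$ the only polygons are $r$ pairs of empty bigons. This gives two facts.
\begin{itemize}
\item[(\textbf{S1})] $d_N(Y)=N2^r$.
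\item[(\textbf{S2})] The totally twisted complex \cite[Section 8]{OS2} of $Y$ is acyclic in nontorsion $\mathrm{Spin}^c$--structures. In the torsion one it is homotopy equivalent to the Koszul resolution of $\F$ over $\F[H_2(Y)]$.
\end{itemize}

\section{Twists}\label{S:twists}

In this section complexes are free over $R$, and they need not be graded unless we say so. A \emph{$t$--equivalence} is an $R$--linear chain map that is a quasi--isomorphism modulo $t$. It is then a quasi--isomorphism modulo every $t^N$. Tensor products over $R$ of $t$--equivalences are $t$--equivalences.

Let $V\cong\Z^r$, and let $K$ be the Koszul resolution of $\F$ over $\F[V]$. For a complex $C$ with an action of $V$, put
\[
h_N(C)=\dim_\F H\bigl(K\otimes_{\F[V]}C/t^N\bigr).
\]
Since $K$ is bounded and free, $h_N$ is unchanged by equivariant $t$--equivalences. If $C$ is free over $R[V]$, then $h_N(C)=\dim_\F H(C_V/t^N)$, where $C_V$ denotes the coinvariants.

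\begin{Def}
A \emph{twist} of $V$ is a $\Z$--graded complex $P$, bounded below, with a degree--preserving action of $V$, such that $H(P/t)$ is $\F$ in degree $0$. Let $G(V)$ be the set of twists modulo graded equivariant $t$--equivalences. Addition in $G(V)$ is tensor product over $R$, with the diagonal action, and the zero element is $R$.
\end{Def}

Restricting the action makes $G$ a contravariant functor.

\begin{Lem}\label{L:twist}
\begin{enumerate}
\item $G(V)$ is an abelian group.
\item A twist $P$ is zero in $G(V)$ if and only if $h_N(P)=N2^r$ for all $N$.
\item Twists related by an equivariant $t$--equivalence, graded or not, are equal in $G(V)$.
\item There is a natural homomorphism $\kappa\colon G(V)\to H^3(V;\F)=\Lambda^3(V/2V)^*$. It is injective if $r\le4$. In particular $G(V)=0$ if $r\le2$.
\end{enumerate}
\end{Lem}

\begin{proof}
The twist $K\otimes_\F P$ is equivalent to $P$ and is free over $R[V]$. Modulo $t$ it is a free resolution of $\F$ up to homotopy, so it is homotopy equivalent to $K$. The homological perturbation lemma applies because the complex is bounded below. It shows that $P$ is equivalent to a \emph{model}
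\[
\Bigl(K[t],\ \partial_K+\sum_{k\ge1}t^kb_k\Bigr),
\]
where $b_k$ is $\F[V]$--linear of degree $-2k-1$.

For (1), give $\operatorname{Hom}_\F(K,\F)[t]$ the transposed differential. The evaluation map to $R$ shows that this twist is inverse to the model.

For (2), note that $h_N(R)=N2^r$. Conversely, the first nonzero $b_k$ in a model is a cycle in $\operatorname{Hom}_{\F[V]}(K,K)$, so it has a class in $H^{2k+1}(V;\F)$. If the class vanishes, write $b_k=[\partial_K,c]$ and remove $b_k$ by conjugating with $1+t^kc$. Since $K$ is bounded, repeating this either makes the model trivial or reaches a nonzero class. In the second case $b_k$ acts nontrivially on $K_V$, which has dimension $2^r$ and zero differential. Then $h_N(P)<N2^r$ for $N>k$.

For (3), tensor with the inverse of one of the twists and apply (2).

For (4), let $\kappa(P)\in\operatorname{Ext}^3_{\F[V]}(\F,\F)$ be the class of the extension
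\[
0\to tP/t^2P\to P/t^2P\to P/tP\to0.
\]
It is natural, and it is additive by the Leibniz rule. For a model it is $[b_1]$. If it vanishes we can remove $b_1$, and if $r\le4$ the other $b_k$ vanish for degree reasons.
\end{proof}

\section{Cutting the diagram}\label{S:cut}

\subsection{The algebra}
Let $F$ be a compact surface of genus $g\ge1$ with one boundary circle. Present $F$ as the thickening of a ribbon graph without loops, in which every vertex has valence at most three and some vertex has valence at most two. On the boundary of each vertex disk choose an interval $Z_v\subset\partial F$. Extend the cores of the bands to disjoint arcs ending on $Z=\bigcup Z_v$. We call this an \emph{arc system}, and the components of $\partial F\setminus Z$ its \emph{sutures}. The arcs cut $F$ into disks, each containing one suture.

Number the endpoints on $Z_v$ by $1,\dots,k_v$, against the orientation of $\partial F$, so that $k_v\le3$. A \emph{chord} is a pair $(i,j)$ of endpoints on one interval, with $i<j$. It runs from the arc containing $i$ to the arc containing $j$. We also regard each arc as a \emph{stationary strand} from itself to itself.

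Let $\cA$ be the strands algebra of the arc system \cite{LOT1,Z1}, a differential algebra over $\F$. It has a basis consisting of the sets of chords and stationary strands with distinct initial arcs and distinct terminal arcs. The product $ab$ is the concatenation of $a$ and $b$. It is zero unless the terminal arcs of $a$ are the initial arcs of $b$ and chords to be concatenated meet at the same endpoint. The differential $d$ is the sum over all ways of replacing a chord $(1,3)$, together with the stationary strand through the point $2$, by the chords $(1,2)$ and $(2,3)$. (For general arc systems there is a further relation, which kills double crossings. It requires four endpoints on one interval.)

Write $I(s)$ for the idempotent given by a set $s$ of arcs. Write $a(\rho)$ for the sum of the basis elements whose only chord is $\rho$.

\subsection{Handlebodies}
A \emph{cut system} $\gamma$ is a set of $g$ disjoint, homologically independent circles in $F$. With the arcs as $\alpha$--curves and $\gamma$ as $\beta$--curves, $F$ is a bordered sutured diagram. By \cite[Proposition 4.17]{Z1}, stabilizations together with isotopies and handleslides of $\beta$--curves make it nice: every region either meets a suture or is a disk with at most four corners. Call such a diagram $\cH_\gamma$ a \emph{nice model} for $\gamma$.

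Every component of the complement of the $\alpha$--curves in $\cH_\gamma$ contains a suture. So a region that meets $Z$ but no suture is a rectangle with exactly one side on $Z$.

A generator $x$ of $\cH_\gamma$ is a set of intersection points with one point on each circle and at most one on each arc. Let $I(x)$ be the idempotent of the arcs that $x$ does not occupy. Besides polygons avoiding the sutures, we consider \emph{half--rectangles} from $x$ to $y$. These are immersed rectangles that avoid the sutures and have one side on a chord $\rho$, two sides on arcs and one side on a $\beta$--circle. The corner on the terminal arc of $\rho$ is $x\setminus y$, and the corner on the initial arc is $y\setminus x$. For a half--rectangle put
\[
a(\phi)=a(\rho),\qquad w(\phi)=\tfrac12\bigl(n_x(\phi)+n_y(\phi)-\tfrac12\bigr).
\]
For a polygon put $a(\phi)=1$. Define a matrix $\delta$, with entries in $\cA[t]$, by
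\[
\delta_{xy}=\sum_\phi t^{w(\phi)}\,I(x)\,a(\phi)\,I(y),
\]
summing over the polygons and half--rectangles from $x$ to $y$.

\subsection{Gluing}
We recall the Auroux--Zarev piece $AZ$ \cite{A,Z2}. For each vertex take the triangle
\[
T_v=\{(p,q):p,q\ge0,\ p+q\le k_v+1\}.
\]
Draw in it the vertical $\beta$--segments $p=i$ and the horizontal $\alpha$--segments $q=k_v+1-j$, for $1\le i,j\le k_v$. These meet when $i\le j$, in a point that we label $(i,j)$. The points $(i,i)$ lie on the hypotenuse. For the two ends of each arc, glue together small intervals of the hypotenuses around the corresponding points, so that the result is oriented.

The intersection points of $AZ$ are now the chords and the stationary strands. The sets of points with at most one point on each curve are the basis elements of $\cA$.

Let $\gamma,\gamma'$ be cut systems with nice models and matrices $\delta,\delta'$. Glue $\cH_{\gamma'}$ along $Z$ to the left sides of the triangles. Glue $\cH_\gamma$, with its $\alpha$-- and $\beta$--curves exchanged, to the bottom sides. Call the result $\cH(\gamma,\gamma')$. Let $Y_{\gamma\gamma'}$ be the closed manifold with Heegaard diagram $(F\cup D^2,\gamma,\gamma')$.

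\begin{Prop}\label{P:glue}
The surface of $\cH(\gamma,\gamma')$ has connected boundary. Capping it with a disk containing $z$ gives a nice diagram for $Y_{\gamma\gamma'}$. Its enhanced complex is the space of matrices $f$ with $f_{xy}\in I(x)\cA I(y)[t]$, where $x$ and $y$ are generators of $\cH_\gamma$ and $\cH_{\gamma'}$, and
\begin{equation}\label{E:mor}
\db f=df+\delta f+f\delta'.
\end{equation}
Moreover $d\delta+\delta^2=0$.
\end{Prop}

(At $t=0$, compare \cite[Section 4]{LOT2} and \cite{Z2}.)

\begin{proof}
The $\alpha$--arcs and the $\beta$--arcs of $AZ$ are both copies of the arc system, so $AZ$ represents the product $F\times[0,1]$. The outer pieces represent $F\times[0,1]$ with two--handles attached along $\gamma$ and $\gamma'$ respectively. Hence the union represents $Y_{\gamma\gamma'}$ minus a ball.

The sutures of $F$ order the vertices cyclically. Starting at the bottom right corner of a triangle, the boundary of the glued surface goes one step back in this order along the hypotenuses, then one step forward in each outer piece. It arrives at the bottom right corner of the next triangle, so it is connected.

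The region of $z$ contains all regions that meet a suture, a hypotenuse along an edge, or a corner $p=q=0$. Every other region of $AZ$ is a unit square, so the diagram is nice. Its generators are the triples $(x,a,y)$ with $a$ a basis element of $I(x)\cA I(y)$.

We now list the polygons. A component of the part of a polygon over $T_v$ is locally convex and tiled by unit squares. It is therefore an embedded rectangle, and it does not contain the corner $p=q=0$. There are two possibilities.

It may miss the left and bottom sides of $T_v$. Then it is the whole polygon, namely the square from $\{(1,3),(2,2)\}$ to $\{(1,2),(2,3)\}$. It has weight $0$, and these squares give $df$.

Otherwise it meets exactly one of those sides, say the left. Then it contains a $\beta$--side of the polygon and both corners on that side. The adjacent part of the polygon, over $\cH_{\gamma'}$, contains another $\beta$--side. For if not, it would cover a component of the complement of the $\alpha$--curves, and hence a suture. These two sides account for all the corners. So the polygon is the union of a half--rectangle $\phi$ in $\cH_{\gamma'}$, along a chord $\rho=(j,j')$, and a rectangle in $T_v$ that moves a point $(i,j)$ of $a$ to $(i,j')$. Given $\phi$, the latter rectangle exists exactly when $a\,a(\rho)\ne0$, and it replaces $a$ by $a\,a(\rho)$.

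The rectangle in $T_v$ has no intersection point in its interior. Indeed, such a point $(i'',j'')$ would have $i''<i\le j<j''<j'$, giving four endpoints on $Z_v$. Its sides contain no further points of the two generators, because their curves are already occupied by corners. So it contributes exactly $\frac12$ to the index, and the whole polygon has weight $w(\phi)$, independently of $a$.

Together with the polygons lying in $\cH_{\gamma'}$, these polygons give $f\delta'$. The bottom side gives $\delta f$ in the same way, since exchanging the $\alpha$-- and $\beta$--curves reverses the direction of each polygon. Lemma~\ref{L:nice} now gives \eqref{E:mor}.

Finally, take $\gamma'=\gamma$, and keep only the terms of $\db^2=0$ whose domains vanish on the piece glued to the bottom sides. This shows that $f\mapsto df+f\delta$ squares to zero. Applying it twice to the identity matrix gives $d\delta+\delta^2=0$.
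\end{proof}

\section{The twist of a handlebody}\label{S:handle}

\subsection{Covers}
Let $H=H_1(F;\Z)$, and let $L_\gamma\subset H$ be the span of $\gamma$. Collapsing the handles added by stabilization maps the surface of $\cH_\gamma$ to $F$. In homology this kills the $\alpha$--circles and takes the span of the $\beta$--circles onto $L_\gamma$.

Fix a base point, with paths from it to each arc and each circle. Every chord then closes up to a loop. For a basis element $a$ let $[a]\in H$ be the sum of the classes of its chords. This is additive under products and is preserved by $d$.

Each point of a generator $x$ also gives a loop: go out to its $\beta$--circle, along that circle to the point, and back by way of its $\alpha$--curve. The sum of these loops is well defined modulo $L_\gamma$, so it gives a coset $\Lambda(x)\subset H$. The boundary of a polygon or half--rectangle $\phi$ from $x$ to $y$ is null--homologous. Hence $\Lambda(y)=\Lambda(x)-[a(\phi)]$.

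We now use matrices indexed by pairs $(x,\lambda)$ with $\lambda\in\Lambda(x)$. If a basis element $a$ of $I(x)\cA I(y)$ appears in the entry from $(x,\lambda)$ to $(y,\lambda')$, its \emph{defect} is $\lambda'+[a]-\lambda$. Defects add under products. The matrix $\delta$ has a unique translation--invariant lift of defect zero. We denote the lift by $\delta$ too, and its reduction modulo $t$ by $\delta_0$. Both satisfy the equation in Proposition~\ref{P:glue}.

For two cut systems put $V=L_\gamma\cap L_{\gamma'}$. For $h\in H$, let $M^h$ be the space of finitely supported matrices of defect $h$, with rows from $\gamma$, columns from $\gamma'$ and differential \eqref{E:mor}. Put $M^h_0=M^h/t$. The group $V$ acts by translating $\lambda$ and $\lambda'$ together, and $M^h$ is free of finite rank over $R[V]$. Proposition~\ref{P:glue} gives
\begin{equation}\label{E:sum}
\CFb(\cH(\gamma,\gamma'))=\bigoplus_h (M^h)_V,
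\end{equation}
with $h$ running over representatives of $H/(L_\gamma+L_{\gamma'})$.

Folding the three pieces of $\cH(\gamma,\gamma')$ onto $F$ identifies this quotient with $H_1(Y_{\gamma\gamma'})$. Under this identification, the difference of the values of $h$ on two generators is the difference of their $\mathrm{Spin}^c$--structures. Likewise $H_2(Y_{\gamma\gamma'})$ is identified with $V$, by taking the part of the boundary of a periodic domain on the $\beta$--circles of $\cH_{\gamma'}$. This is exactly what $\lambda'$ records. So $M^h_0$ is the totally twisted complex of one $\mathrm{Spin}^c$--structure.

\subsection{Comparing $\delta$ with $\delta_0$}
Take $\gamma'=\gamma$, with the same model, so that $V=L_\gamma$. Let $\bar M$ be the space of matrices of defect zero over $\cA$, now of arbitrary support. Each of their rows and columns is finite, so they can be multiplied. Define three complexes on $\bar M[t]$:
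\[
\begin{aligned}
P_\gamma&:\quad \partial f=df+\delta_0f+f\delta,\\
Q_\gamma&:\quad \partial f=df+\delta f+f\delta_0,\\
E_\gamma&:\quad \partial f=df+\delta_0f+f\delta_0.
\end{aligned}
\]

\begin{Lem}\label{L:P}
These are twists of $L_\gamma$. Their homology modulo $t$ is generated by the identity matrix. In $G(L_\gamma)$ we have $[Q_\gamma]=-[P_\gamma]$.
\end{Lem}

\begin{proof}
The manifold $Y_{\gamma\gamma}$ is standard. The complex $\CF(\cH(\gamma,\gamma))$ is a differential algebra with nonzero homology, so its unit is not a boundary. The unit lies in the summand $h=0$, which is therefore that of the torsion $\mathrm{Spin}^c$--structure. So $M^0$ has a bounded Maslov grading on its generators, invariant under $L_\gamma$. Each of the three differentials is a sum of terms coming from $\db$, so it is homogeneous.

By (\textbf{S2}), $M^0_0$ is homotopy equivalent to the Koszul complex $K$. The common reduction of the three complexes modulo $t$ is
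\[
\bar M=M^0_0\otimes_{\F[L_\gamma]}\operatorname{Map}(L_\gamma,\F).
\]
The Koszul complex with coefficients in $\operatorname{Map}(L_\gamma,\F)$ has one--dimensional homology, given by the constant functions. We normalize the grading to put this homology in degree zero. The identity matrix is a cycle in $\bar M$. It is not a boundary, since otherwise multiplying by a primitive of it would contract $M^0_0$.

It follows that the unit $R\to E_\gamma$ and the product $P_\gamma\otimes Q_\gamma\to E_\gamma$ are equivariant $t$--equivalences. Now use Lemma~\ref{L:twist}(3).
\end{proof}

\begin{Def}
Put $p_\gamma=[P_\gamma]\in G(L_\gamma)$, and
\[
\xi(\gamma,\gamma')=p_{\gamma'}|_V-p_\gamma|_V\in G(V).
\]
\end{Def}

\begin{Prop}\label{P:compare}
\begin{enumerate}
\item If $\xi(\gamma,\gamma')=0$, then Theorem~\ref{T1} holds for $Y_{\gamma\gamma'}$.
\item If $Y_{\gamma\gamma'}$ is standard, then $\xi(\gamma,\gamma')=0$. In particular, $p_\gamma$ does not depend on the nice model.
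\end{enumerate}
\end{Prop}

\begin{proof}
Matrix multiplication is a $V$--equivariant chain map
\[
Q_\gamma\otimes_R M^h_0[t]\otimes_R P_{\gamma'}\longrightarrow M^h,\qquad q\otimes f\otimes p\longmapsto qfp.
\]
Modulo $t$, the map $f\mapsto1\otimes f\otimes1$ is a quasi--isomorphism by Lemma~\ref{L:P}, and its composite with multiplication is the identity. So multiplication is a $t$--equivalence. If the twist $P$ represents $\xi(\gamma,\gamma')$, then \eqref{E:sum} gives
\[
d_N(Y_{\gamma\gamma'})=\sum_h h_N\bigl(M^h_0\otimes_\F P\bigr).
\]

If $P$ is trivial, the right side is $Nd_1(Y_{\gamma\gamma'})$, and Lemma~\ref{L:smith} gives (1).

If $Y_{\gamma\gamma'}$ is standard, with first Betti number $r$, then the left side is $N2^r$ by (\textbf{S1}). The right side is $h_N(P)$ by (\textbf{S2}). So $P$ is trivial by Lemma~\ref{L:twist}(2).
\end{proof}

\subsection{Sums}
Given surfaces $F_1$ and $F_2$ with arc systems, we form an arc system on the boundary sum $F_1\natural F_2$. Choose a vertex of valence at most two in each graph, and join both to a new vertex of valence two. Place each new endpoint at an end of the old interval, with the new arc running in a collar of the adjacent suture.

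\begin{Lem}\label{L:sum}
For cut systems $\gamma_i\subset F_i$, the class $p_{\gamma_1\cup\gamma_2}$ is the sum of the pullbacks of $p_{\gamma_1}$ and $p_{\gamma_2}$ to $L_{\gamma_1}\oplus L_{\gamma_2}$.
\end{Lem}

\begin{proof}
Nice models for the $\gamma_i$ give one for $\gamma_1\cup\gamma_2$, in which the new arcs border only regions that meet sutures. Adding the new arcs as stationary strands gives a map $\cA_1\otimes\cA_2\to\cA$. It respects products. It also respects differentials, because no new endpoint lies between old ones. Under this map $\delta=\delta_1\otimes1+1\otimes\delta_2$. So the tensor product of matrices is an equivariant chain map
\[
P_{\gamma_1}\otimes_RP_{\gamma_2}\to P_{\gamma_1\cup\gamma_2}.
\]
It takes $1\otimes1$ to $1$, so it is a $t$--equivalence by Lemma~\ref{L:P}.
\end{proof}

\section{Bordism}\label{S:bordism}

It remains to prove that $\xi(\gamma,\gamma')$ always vanishes. We use one argument twice, first with coefficients in $\F$ and then in $\Z$.

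Let $\Bbbk$ be $\Z$ or $\F$, and let $W$ be a finitely generated free $\Bbbk$--module. A \emph{marked splitting} consists of a surface $F$ with an arc system, cut systems $\gamma$ and $\gamma'$, and a linear map
\[
\iota\colon W\to(L_\gamma\otimes\Bbbk)\cap(L_{\gamma'}\otimes\Bbbk)\subset H_1(F;\Bbbk).
\]
By Poincar\'e duality on $F\cup D^2$ and the Mayer--Vietoris sequence, this intersection is $H^1(Y_{\gamma\gamma'};\Bbbk)$. So a marking is the same as a homotopy class of maps $Y_{\gamma\gamma'}\to K(W^*,1)$. It determines a class in
\[
\Omega_3^{SO}(K(W^*,1))=H_3(W^*;\Z).
\]
Define
\[
\begin{aligned}
\xi_\Z&=\iota^*p_{\gamma'}-\iota^*p_\gamma\in G(W)&&\text{if }\Bbbk=\Z,\\
\xi_\F&=\iota^*\kappa(p_{\gamma'})-\iota^*\kappa(p_\gamma)\in\Lambda^3W^*&&\text{if }\Bbbk=\F.
\end{aligned}
\]
The second formula makes sense because $\kappa(p_\gamma)$ lies in $\Lambda^3(L_\gamma\otimes\F)^*$.

The sum of two marked splittings is their boundary sum, marked by $(\iota_1,\iota_2)$. Bordism classes add under this operation. In both cases $\xi_\Bbbk$ has the following properties.
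\begin{itemize}
\item[(\textbf{B1})] It is additive under sums, by Lemma~\ref{L:sum}.
\item[(\textbf{B2})] It vanishes in genus one, because $G(\Z)=0$.
\item[(\textbf{B3})] It vanishes if $Y_{\gamma\gamma'}$ is standard. In that case $H_1(Y_{\gamma\gamma'})$ has no torsion, so $\iota$ takes values in $V\otimes\Bbbk$, and Proposition~\ref{P:compare}(2) applies.
\end{itemize}

\begin{Lem}\label{L:null}
If a marked splitting is null--bordant, then $\xi_\Bbbk=0$.
\end{Lem}

\begin{proof}
Let $Y=Y_{\gamma\gamma'}$ bound a four--manifold over which the marking extends. Give it a handle decomposition relative to $Y$ with no $0$--handles and one $4$--handle. The boundary of the union of the $3$-- and $4$--handles is standard. So some $Y'=Y\#(\#^jS^1\times S^2)$ contains a framed link whose surgery is standard, and the marking of $Y'$ vanishes on every component of the link.

By (\textbf{B1}) and (\textbf{B2}), adding genus one summands does not change $\xi_\Bbbk$. So we may assume $Y=Y'$, and we may stabilize freely.

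There is a Heegaard triple subordinate to the link \cite[Section 4.1]{OS3}. This is a Heegaard diagram for $Y$ with a third cut system $\gamma''$, obtained from the second by replacing some curves with the framing curves of the link. The second and third systems give a standard manifold, and the first and third give the surgery on the link. By the Reidemeister--Singer theorem, after stabilizing we may assume that the first two handlebodies are those of $\gamma$ and $\gamma'$. So $Y_{\gamma\gamma''}$ and $Y_{\gamma''\gamma'}$ are both standard.

The cohomology classes of the marking vanish on all the curves of $\gamma''$. Hence $\iota$ takes values in $L_{\gamma''}\otimes\Bbbk$. It follows that $\xi_\Bbbk$ for $(\gamma,\gamma')$ is the sum of its values for $(\gamma,\gamma'')$ and $(\gamma'',\gamma')$. Both vanish by (\textbf{B3}).
\end{proof}

\begin{Lem}\label{L:gen}
The group $H_3(\Z^m;\Z)$ is generated by the images of $[T^3]$, and $H_3((\Z/2)^m;\Z)$ is generated by the images of $[\R P^3]$.
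\end{Lem}

\begin{proof}
The first group is $\Lambda^3\Z^m$. The second has exponent two, so it embeds in $H_3((\Z/2)^m;\F)$ as the kernel of the Bockstein. Identify $H^3((\Z/2)^m;\F)$ with the cubic forms in $x_1,\dots,x_m$. The annihilator of that kernel is $Sq^1H^2$, which is spanned by the forms $x_i^2x_j+x_ix_j^2$. The annihilator of the images of $[\R P^3]$ consists of the cubic forms that vanish at every point of $\F^m$. This is the same subspace.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
First take $\Bbbk=\F$. By Lemma~\ref{L:gen}, any marked splitting becomes null--bordant after adding suitably marked genus one splittings of $\R P^3$. By (\textbf{B1}), (\textbf{B2}) and Lemma~\ref{L:null}, $\xi_\F$ therefore vanishes identically. Taking $W=V\otimes\F$ shows that
\[
\kappa(\xi(\gamma,\gamma'))=0
\]
for all pairs of cut systems.

For a splitting of $T^3$ the lattice $V$ has rank three. So $\xi(\gamma,\gamma')=0$ by Lemma~\ref{L:twist}(4), and $\xi_\Z=0$ for every marking of such a splitting.

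Now take $\Bbbk=\Z$. Any marked splitting becomes null--bordant after adding suitably marked splittings of $T^3$. By (\textbf{B1}) and Lemma~\ref{L:null}, $\xi_\Z$ vanishes identically too. Taking $W=V$ gives $\xi(\gamma,\gamma')=0$ for all pairs. Every closed three--manifold is some $Y_{\gamma\gamma'}$, so Proposition~\ref{P:compare}(1) finishes the proof.
\end{proof}

\section{Grid diagrams}\label{S:grid}

In this section coefficients are in $\Z$. Let $\G$ be a toroidal grid diagram of size $n$, drawn with an $X$ in the top right square. The enhanced complex is the free $\Z[U_1,\dots,U_n,t]$--module on the grid states, with differential
\[
\partial x=\sum_y\sum_r S(r)\,t^{\#(x\cap\operatorname{Int}r)}\,U_1^{O_1(r)}\cdots U_n^{O_n(r)}\,y.
\]
Here $r$ runs over the embedded rectangles from $x$ to $y$ that contain no $X$, and $S$ is a sign assignment. The variable $t$ has Maslov degree $2$ and Alexander degree $0$. Setting $t=0$ gives $GC^-(\G;\Z)$.

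The choice of sign assignment does not matter \cite{T}. We use the one coming from the spin extension of the symmetric group \cite{G}, recalled below.

\subsection{The ring of positive domains}
Let $\cD$ be the free abelian group on the positive domains between grid states that have multiplicity zero in the top right square. It is a ring under juxtaposition. It is graded by the Maslov index $\mu$, with finite rank in each degree.

For $1\le i,j<n$, let $\sH_i$ be the $i$th row and $\sV_j$ the $j$th column. Each is regarded as a domain from $x$ to $x$ and summed over all $x$. These are central elements of index two. Any positive domain in $\cD$ from a state to itself is a monomial in them, with exponents given by its multiplicities in the last column and the last row.

We need rectangles that wrap around the torus; compare \cite{RWW,T}. Lift a state $x$ to the plane. A \emph{rectangle from $x$} is a planar rectangle, up to deck translation, whose lower left and upper right corners lie over two different points of $x$. Replacing these points by the other two corners gives a state $y$. The projection of the rectangle is a positive domain from $x$ to $y$.

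For an embedded rectangle, $\mu(r)=1+2\#(x\cap\operatorname{Int}r)$. Any other rectangle is an embedded one plus some full rows and columns. So $\mu(r)$ is always odd, and it is $1$ exactly for empty embedded rectangles.

In the Clifford algebra with anticommuting generators $e_1,\dots,e_n$ and $e_i^2=1$, put $\tau_{ij}=(e_i-e_j)/\sqrt2$. These elements generate a double cover of the symmetric group. Choose a lift $\tilde x$ of each state, viewed as a permutation from vertical to horizontal circles. If $r$ has its bottom side on the $i$th horizontal circle and its top side on the $j$th, define $S(r)$ by $\tau_{ij}\tilde x=S(r)\tilde y$. Put
\[
\Delta=\sum_r S(r)\,t^{(\mu(r)-1)/2}\,r\in\cD[[t]],
\]
summing over all rectangles that avoid the top right square. Let $\Delta_0$ be its constant term.

Call an element of $\cD[[t]]$ \emph{homogeneous of index $m$} if its coefficient of $t^k$ has index $m+2k$ for each $k$. Thus $\Delta$ is homogeneous of index one.

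\begin{Lem}\label{L:curv}
We have
\[
\Delta_0^2=\sum_i\sH_i-\sum_j\sV_j,\qquad \Delta^2=\sum_iu_i\sH_i-\sum_jv_j\sV_j,
\]
where $u_i,v_j\in1+t\,\Z[\sH,\sV][[t]]$ are homogeneous of index zero.
\end{Lem}

\begin{proof}
Consider two successive rectangles. If they involve four different horizontal circles, they can be taken in the other order. The two terms cancel, because the corresponding $\tau$'s anticommute.

If they involve three horizontal circles, they share a corner. Lift them to the plane so that the lifts share it. Their union is an L--shaped region, which has exactly one other decomposition into two rectangles. Let $a$ and $b$ be the elements $\tau$ for the lower and upper pairs of adjacent horizontal lines of the region. Then $c=a+b$ is the element for the outer pair. The horizontal cut uses $a$ and $b$, and the vertical cut uses $c$ and one of $a,b$. Since $a^2=b^2=1$ and $ab+ba=-1$, we have
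\[
ab=-ca=-bc,\qquad ba=-ac=-cb.
\]
So these two terms cancel as well.

In the remaining case the rectangles return to the initial state. For empty rectangles they form one row, with sign $\tau_{ij}^2=1$, or one column, with sign $\tau_{ji}\tau_{ij}=-1$. This gives the formula for $\Delta_0^2$.

It also shows that $\Delta^2$ is diagonal, with an entry $\omega_x\in\Z[\sH,\sV][[t]]$ at each state $x$. As $\Delta$ commutes with $\Delta^2$, we have $(\omega_x-\omega_y)\Delta_{xy}=0$. We may read this equation in the power series ring over the group ring of the $2$--chains on the torus, which has no zero divisors. So $\omega_x=\omega_y$ whenever an empty rectangle in $\cD$ joins $x$ to $y$. Any two states are connected by a chain of such rectangles, taken in either direction. Hence $\Delta^2$ lies in $\Z[\sH,\sV][[t]]$. Its coefficient of $t^k$ is a form of degree $k+1$, so it can be written as stated.
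\end{proof}

By the lemma, the graded commutator with $\Delta_0$ is a differential on $\cD$. The resulting complex is dual to the complex of positive domains of Manolescu and Sarkar. They prove that the latter has homology $\Z$, supported in degree zero \cite[Proposition 3.4]{MS}. Therefore
\begin{equation}\label{E:acyclic}
H^m(\cD,[\Delta_0,\cdot\,])=0\qquad\text{for }m>0.
\end{equation}

\subsection{The isomorphism}
The elements $\Delta$ and $\Delta_0$ have different squares, so they are not conjugate in general. We first correct $\Delta_0$ by terms that act trivially on the grid complex.

\begin{proof}[Proof of Theorem~\ref{T2}]
For a domain $D$, let $a_i(D)$ be its multiplicity in row $i$ of the last column, and $b_j(D)$ its multiplicity in column $j$ of the last row. These numbers add under juxtaposition, and the $u_i$ and $v_j$ are central. So
\[
\sigma(D)=D\prod_iu_i^{a_i(D)}\prod_jv_j^{b_j(D)}
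\]
defines a ring homomorphism $\cD\to\cD[[t]]$. It sends $\sH_i$ to $u_i\sH_i$ and $\sV_j$ to $v_j\sV_j$. Put $\Delta'=\sigma(\Delta_0)$. Then $\Delta'$ is homogeneous of index one and agrees with $\Delta$ modulo $t$. By Lemma~\ref{L:curv}, $(\Delta')^2=\Delta^2$, and this element is central.

We construct $\Phi\in1+t\cD[[t]]$, homogeneous of index zero, with $\Phi\Delta\Phi^{-1}=\Delta'$. Suppose that for some $k\ge1$ we have
\[
\Phi\Delta\Phi^{-1}\equiv\Delta'+t^k\epsilon\pmod{t^{k+1}},
\]
where $\epsilon$ has index $2k+1$. The elements $\Phi\Delta\Phi^{-1}$ and $\Delta'$ have the same square, so $\Delta_0\epsilon+\epsilon\Delta_0=0$. By \eqref{E:acyclic}, $\epsilon=\Delta_0\eta-\eta\Delta_0$ for some $\eta$ of index $2k$. Replacing $\Phi$ by $(1+t^k\eta)\Phi$ removes the error. Starting from $\Phi=1$, this process converges in $\cD[[t]]$.

Let $\cD$ act on the right on the grid module. A domain $D$ from $x$ to $y$ acts as zero if it covers an $X$, and otherwise sends $x$ to $\prod_iU_i^{O_i(D)}y$. If $D$ covers no $X$, then
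\[
\sum_iO_i(D)=A(y)-A(x),\qquad \mu(D)=M(x)-M(y)+2\sum_iO_i(D),
\]
where $M$ and $A$ are the Maslov and Alexander gradings. So domains of large index act as zero. It follows that $\Phi$ and $\Phi^{-1}$ act as bigraded $\Z[U_1,\dots,U_n,t]$--linear maps.

Every row and column contains an $X$. Hence the $\sH_i$, the $\sV_j$ and all rectangles that are not embedded act as zero, and by homogeneity the $u_i$ and $v_j$ act as the identity. So $\Delta$ acts as the enhanced differential and $\Delta'$ acts as the ordinary one. The action of $\Phi$ is the required isomorphism.
\end{proof}

\section{Further remarks}\label{S:remarks}

Lipshitz defined $\CFb$ over $\Z[[t]]$, and we leave the integral form of Theorem~\ref{T1} open. Two things are missing. One is a version of Proposition~\ref{P:glue} with signs that match the analytic orientations. The other is a substitute for the step involving $\R P^3$, which is special to characteristic two.

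If the first were supplied, the argument of Section~\ref{S:bordism} suggests that the integral twist is a universal multiple of the triple cup product form of $Y$. This would resemble the twisting of the bar version of monopole Floer homology \cite{KM}. It is only an expectation, and we do not know whether such a twist could change $\widehat{HF}(Y;\Z)$.

We have also not considered double--point versions of $HF^\pm$ and $HF^\infty$ for closed three--manifolds, which are suggested but not constructed in \cite{L1}.

\begin{thebibliography}{99}

\bibitem{A} D Auroux, \emph{Fukaya categories of symmetric products and bordered Heegaard--Floer homology}, J. G\"okova Geom. Topol. 4 (2010) 1--54.

\bibitem{G} \'E Gallais, \emph{Sign refinement for combinatorial link Floer homology}, Algebr. Geom. Topol. 8 (2008) 1581--1592.

\bibitem{KM} P Kronheimer, T Mrowka, \emph{Monopoles and three-manifolds}, Cambridge University Press (2007).

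\bibitem{L1} R Lipshitz, \emph{A cylindrical reformulation of Heegaard Floer homology}, Geom. Topol. 10 (2006) 955--1096; correction, Geom. Topol. 18 (2014) 17--30.

\bibitem{L2} R Lipshitz, \emph{Heegaard Floer homology, double points and nice diagrams}, from: ``New perspectives and challenges in symplectic field theory'', CRM Proc. Lecture Notes 49, Amer. Math. Soc. (2009) 327--342.

\bibitem{LMW} R Lipshitz, C Manolescu, J Wang, \emph{Combinatorial cobordism maps in hat Heegaard Floer theory}, Duke Math. J. 145 (2008) 207--247.

\bibitem{LOT1} R Lipshitz, P Ozsv\'ath, D Thurston, \emph{Bordered Heegaard Floer homology}, Mem. Amer. Math. Soc. 254 (2018).

\bibitem{LOT2} R Lipshitz, P Ozsv\'ath, D Thurston, \emph{Heegaard Floer homology as morphism spaces}, Quantum Topol. 2 (2011) 381--449.

\bibitem{MOT} C Manolescu, P Ozsv\'ath, D Thurston, \emph{Grid diagrams and Heegaard Floer invariants}, arXiv:0910.0078.

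\bibitem{MS} C Manolescu, S Sarkar, \emph{A knot Floer stable homotopy type}, arXiv:2108.13566.

\bibitem{OSS} P Ozsv\'ath, A Stipsicz, Z Szab\'o, \emph{Grid homology for knots and links}, Math. Surveys and Monographs 208, Amer. Math. Soc. (2015).

\bibitem{OS1} P Ozsv\'ath, Z Szab\'o, \emph{Holomorphic disks and topological invariants for closed three-manifolds}, Ann. of Math. 159 (2004) 1027--1158.

\bibitem{OS2} P Ozsv\'ath, Z Szab\'o, \emph{Holomorphic disks and three-manifold invariants: properties and applications}, Ann. of Math. 159 (2004) 1159--1245.

\bibitem{OS3} P Ozsv\'ath, Z Szab\'o, \emph{Holomorphic triangles and invariants for smooth four-manifolds}, Adv. Math. 202 (2006) 326--400.

\bibitem{RWW} T Ratigan, J Wang, L Wang, \emph{A combinatorial proof of invariance of double-point enhanced grid homology}, arXiv:1810.03202.

\bibitem{SW} S Sarkar, J Wang, \emph{An algorithm for computing some Heegaard Floer homologies}, Ann. of Math. 171 (2010) 1213--1236.

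\bibitem{T} O Thakar, \emph{Combinatorial proofs of properties of double-point enhanced grid homology}, arXiv:2209.11898.

\bibitem{Z1} R Zarev, \emph{Bordered Floer homology for sutured manifolds}, arXiv:0908.1106.

\bibitem{Z2} R Zarev, \emph{Joining and gluing sutured Floer homology}, arXiv:1010.3496.

\end{thebibliography}

\end{document}
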